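\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Scaled estimators without perturbation]{Scaled Aalen--Johansen estimators without perturbation, positivity, or finite hazards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaled Aalen--Johansen estimator of Bathke and Furrer targets expected cash flows in non-Markov insurance models, but its limit theory concerns a perturbed estimator of a perturbed target. We treat the estimator itself under entirely random right-censoring, allowing occupation probabilities to vanish and cumulative hazards to be infinite. Its risk obeys a finite-sample bound of optimal order for every jump process. Functional central limit theorems hold under a first moment of the number of jumps for scaled occupation probabilities, and under a second moment for cash flows. For the former, strong consistency and weak convergence extend to the maximal interval under integrability conditions.
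\end{abstract}

\maketitle

\section{Introduction}

Life insurance contracts are commonly valued by attaching payments to the states and transitions of a jump process~\cite{Hoem}. With censored data, the standard non-parametric tool is the Aalen--Johansen estimator~\cite{AJ}. Although designed for Markov chains, it estimates occupation probabilities of general jump processes when censoring is entirely random~\cite{DS,Glidden,Niessl}, which makes non-Markov valuation possible~\cite{Christiansen}.

Policyholder options rescale future payments by a factor depending on the exercise time. Building on~\cite{CF}, Bathke and Furrer~\cite{BF} introduced a scaled Aalen--Johansen estimator for such contracts. Their main results, Theorems~5.2 and~5.4, give strong uniform consistency and, if the number of jumps has a second moment, weak convergence. Both hold on intervals ending strictly before the right endpoint of the censoring distribution. In both, following~\cite{BladtFurrer}, every denominator is replaced by its maximum with a fixed $\varepsilon>0$. This changes the target as well as the estimator, whereas applications use $\varepsilon=0$.

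Small denominators are hard to avoid, since all states but one are empty at inception. The recent functional limit theorems in~\cite{BC,BL} assume occupation probabilities bounded away from zero. The closest result without that assumption is due to Mao~\cite{Mao}. He writes the unscaled estimator exactly as an augmented inverse probability weighted estimator; see~\cite{DS,YGP} for related representations. He deduces asymptotic linearity at a fixed time point when the censoring distribution is continuous and the cumulative hazards are finite. Finiteness of the hazards is also a standing assumption in~\cite{BF}. It fails as soon as a state is emptied continuously, for instance by retirement no later than a given age.

This paper dispenses with perturbation, positivity, and finite hazards, and permits any censoring distribution. Let $N(t)$ be the number of jumps up to time $t$. We prove the following.
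\begin{itemize}
\item[--] With $d$ states and probability $g$ of still being uncensored, the expected $\ell^1$ error is at most $(1+\sqrt2)\sqrt{d/(ng)}$, for every jump process and sample size $n$.
\item[--] Strong uniform consistency needs no moment of $N$. With a first moment, it holds on the maximal interval.
\item[--] Weak convergence needs only a first moment of $N$. It holds on the maximal interval under a condition within a logarithmic factor of the one known for the Kaplan--Meier estimator~\cite{Gill,Ying}.
\item[--] Estimated cash flows converge weakly under a second moment of $N$, and this moment cannot be lowered.
\end{itemize}
To our knowledge, each statement is new also without scaling.

The starting point is Mao's identity, and our influence function for occupation probabilities extends his. The new step is to measure the error in a random norm of chi-square type. By the data processing inequality~\cite{Csiszar}, transitions can only shrink this norm, however many there are, while censoring adds martingale noise. Cash flows require in addition a maximal inequality along individual paths. Its proof was inspired by Sonin's theorem on barriers for martingales with boundedly many values~\cite{Sonin}.

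Section~\ref{sec:pre} gives the setup and Section~\ref{sec:est} the estimators. Section~\ref{sec:val} defines the quantities that appear in the limits. Section~\ref{sec:main} contains the main results and their proofs, and Section~\ref{sec:ext} treats weak convergence on the maximal interval.

\section{Preliminaries}\label{sec:pre}

Let $Z$ be a right-continuous, non-explosive jump process on a finite set $\mathcal J$, with $Z_0=z_0$. Let $N_{jk}$ count its jumps from $j$ to $k$, and put $N=\sum_{j\ne k}N_{jk}$. The scaling process $H\ge0$ is adapted to $Z$, right-continuous, non-increasing, and constant between the jumps of $Z$, with $H(0)=1$.

This covers the model of~\cite{BF}, where $H(t)=\rho(\tau,Z_{\tau-},Z_\tau)^{\ind{\tau\le t}}$ and $\tau$ is the time of entry into an absorbing set of post-exercise states. Indeed, a bounded $\rho$ may be assumed to be at most one. Dividing $\rho$ by a constant conjugates the true and estimated hazard matrices by a diagonal matrix. It thus divides the post-exercise coordinates of target and estimator by that constant, which the payments can absorb.

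As in~\cite{CF}, we send the mass lost by scaling to a cemetery $\nabla$. From now on, states range over $\mathcal J\cup\{\nabla\}$, a set with $d$ elements. For distinct $j,k\in\mathcal J$, put
\begin{align*}
X_j(t)&=H(t)\ind{Z_t=j}, & X_\nabla(t)&=1-H(t),\\
K_{jk}(\dd t)&=H(t)N_{jk}(\dd t), & K_{j\nabla}(\dd t)&=-\ind{Z_{t-}=j}H(\dd t).
\end{align*}
Let $K_{\nabla k}=0$, and choose the diagonal of $K$ so that its rows sum to zero. Then $X(t)$ is a probability row vector and $X_k(\dd t)=\sum_jK_{jk}(\dd t)$. The scaled occupation probabilities and hazards are
\[
p(t)=\E X(t),\qquad \Lambda_{jk}(\dd t)=\ind{p_j(t-)>0}\frac{\E K_{jk}(\dd t)}{p_j(t-)}.
\]
The hazards may have infinite mass. The payments after inception are
\[
B(t)=\sum_j\int_0^tX_j(s-)B_j(\dd s)+\sum_{j\ne k}\int_0^tb_{jk}(s)K_{jk}(\dd s).
\]
Here the $B_j$ are deterministic, right-continuous, and of finite variation, the $b_{jk}$ are deterministic, measurable, and locally bounded, and no payments are attached to $\nabla$. This is the payment stream of~\cite{BF}, where no lump sum sojourn payment falls at $\tau$. The expected accumulated cash flow is $A(t)=\E B(t)$.

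The censoring time $R\in(0,\infty)$ is independent of $Z$. We write
\[
G(t)=\Prob(R>t),\qquad \omega=\sup\{t:G(t)>0\},\qquad \Gamma(\dd t)=\dd(1/G)(t).
\]

\section{Scaled estimators}\label{sec:est}

Let $\Pn$ denote the average over $n$ independent copies $(Z^\ell,R^\ell)$. With $0/0=0$, define
\begin{align*}
I(t)&=\Pn[X(t)\ind{t<R}], &
\hat\Lambda_{jk}(\dd t)&=\frac{\Pn[\ind{t\le R}K_{jk}(\dd t)]}{I_j(t-)},\\
\hat P(s,t)&=\prod_{s<u\le t}\big(\mathrm{Id}+\Delta\hat\Lambda(u)\big), &
\hat p(t)&=p(0)\hat P(0,t).
\end{align*}
The matrices $\hat P(s,t)$ are stochastic. The coordinates of $\hat p$ in $\mathcal J$ form the scaled Aalen--Johansen estimator of~\cite{BF} with $\varepsilon=0$, and $H\equiv1$ gives the classic estimator. The estimated cash flow is
\[
\hat A(t)=\int_0^t\hat p(s-)\hat\mu(\dd s),\qquad
\hat\mu_j(\dd s)=B_j(\dd s)+\sum_{k\ne j}b_{jk}(s)\hat\Lambda_{jk}(\dd s),
\]
where $\hat\mu$ is a column vector. We define $\mu$ in the same way from $\Lambda$.

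Where $G>0$, the process $W(t)=\ind{t<R}/G(t)$ is a martingale independent of $Z$, with $W(0)=1$ and $\E W(t)^2=1/G(t)$. Put
\[
q(t)=\Pn[W(t)X(t)],\qquad \xi(t)=-\Pn\int_0^tX(s)W(\dd s),\qquad e=\hat p-q.
\]
The identity below is the scaled version of Theorem~1 in~\cite{Mao}.

\begin{proposition}\label{prop:id}
If $G(t)>0$, then $e(t)=\int_0^t\xi(\dd s)\hat P(s,t)$ and $\hat p(t)\ge I(t)$.
\end{proposition}
\begin{proof}
We have $\hat p(\dd s)=\hat p(s-)\hat\Lambda(\dd s)$. Integration by parts gives
\[
q(\dd s)=q(s-)\hat\Lambda(\dd s)-\xi(\dd s),\qquad
I(\dd s)=I(s-)\hat\Lambda(\dd s)-\Pn[X(s)\ind{R\in\dd s}].
\]
All three processes start at $p(0)$, so variation of constants yields both claims.
\end{proof}

\subsubsection*{Notational matters}
Integrals $\int_s^t$ are over $(s,t]$, and $|\cdot|$ is the $\ell^1$ norm. For a function, $\|\cdot\|_v$ is the supremum norm plus the total variation. The $j$th row of a matrix $P$ is $P_j$. In Sections~\ref{sec:val} and~\ref{sec:main} we fix a finite horizon $\theta$ with
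\[
g=\Prob(R\ge\theta)>0.
\]
Replacing $R$ by $\infty$ on $\{R\ge\theta\}$ does not change $\hat\Lambda$ on $[0,\theta]$. We do so when working on this interval. Then $G(\theta)=g$, and $W$ does not jump at $\theta$.

\section{Valuation}\label{sec:val}

The limits involve the transition matrices and reserves of a Markov chain with hazards $\Lambda$. Since $\Lambda$ may be infinite, these must be constructed. For $\delta>0$, let
\[
\chi_j(t)=\min\{1,(p_j(t)/\delta-1)_+\},\qquad
\Lambda^\delta_{jk}(\dd t)=\chi_j(t-)\Lambda_{jk}(\dd t).
\]
If $\E N(\theta)<\infty$, then $\chi_j$ and $\Lambda^\delta$ have finite variation on $[0,\theta]$. Let $P^\delta(s,t)$ be the product integral of $\Lambda^\delta$ over $(s,t]$.

\begin{proposition}\label{prop:P}
Suppose that $\E N(\theta)<\infty$. If $p_j(s)>0$, then the limit $P_j(s,t)=\lim_{\delta\to0}P_j^\delta(s,t)$ exists; otherwise put $P_j(s,t)=0$. It holds that
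\[
\sup_{s\le t\le\theta}p_j(s)\,|\hat P_j(s,t)-P_j(s,t)|\to0\quad\text{in probability}.
\]
Moreover, $p(s)P(s,t)=p(t)$ and $P(s,u)P(u,t)=P(s,t)$ for $s\le u\le t$.
\end{proposition}
\begin{proof}
See Subsection~\ref{sec:proofs}.
\end{proof}

If $\Lambda$ is finite on $(s,t]$, then $\Lambda^\delta\to\Lambda$ in variation there, so the non-zero rows of $P(s,t)$ are those of the usual product integral. The undiscounted state-wise reserves are
\[
v(s,t)=\int_s^tP(s,u-)\mu(\dd u).
\]
This integral converges absolutely, because $p_i(s)P_{ij}(s,u-)\le p_j(u-)$.

\section{Non-parametric estimation}\label{sec:main}

\subsection{Finite-sample bound}
The first result makes no assumption beyond those of Section~\ref{sec:pre}.

\begin{theorem}\label{thm:finite}
For every $n$, it holds that
\[
\E|\hat p(\theta)-p(\theta)|\le(1+\sqrt2)\sqrt{\frac{d}{ng}}.
\]
\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proofs}.
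\end{proof}

\subsection{Strong uniform consistency}

\begin{theorem}\label{thm:cons}
It holds that $\sup_{t\le\theta}|\hat p(t)-p(t)|\to0$ almost surely. If $\E N(\omega-)<\infty$, then also $\sup_{t<\omega}|\hat p(t)-p(t)|\to0$ almost surely.
\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proofs}.
\end{proof}

\subsection{Asymptotic normality}
Weak convergence refers to the supremum norm. Define
\begin{align*}
\varphi^p(t)&=X(t)-p(t)+\int_0^t\big(X(t)-X(s)P(s,t)\big)W(\dd s),\\
\varphi^A(t)&=B(t)-A(t)+\int_0^t\big(B(t)-B(s)-X(s)v(s,t)\big)W(\dd s).
\end{align*}

\begin{theorem}\label{thm:clt}
Suppose that $\E N(\theta)<\infty$. Then
\[
\sup_{t\le\theta}|\hat p(t)-p(t)-\Pn\varphi^p(t)|=o_\Prob(n^{-1/2}),
\]
and $\sqrt n(\hat p-p)$ converges weakly on $[0,\theta]$ to a tight centered Gaussian process with the covariance function of $\varphi^p$.
\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proofs}.
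\end{proof}

\begin{theorem}\label{thm:cash}
Suppose that $\E N(\theta)^2<\infty$. For each $t\le\theta$, the variable $\varphi^A(t)$ is square integrable and $\hat A(t)-A(t)=\Pn\varphi^A(t)+o_\Prob(n^{-1/2})$. Furthermore, $\sqrt n(\hat p-p,\hat A-A)$ converges weakly on $[0,\theta]$ to a tight centered Gaussian process with the covariance function of $(\varphi^p,\varphi^A)$.
\end{theorem}
\begin{proof}
See Subsection~\ref{sec:proofs}.
\end{proof}

\subsection{Discussion and remarks}
The covariances follow from the isometry for $W$, applied given $Z$. For example, the asymptotic variance of $\hat A(t)$ is
\[
\operatorname{Var}B(t)+\int_0^t\E\big[\big(B(t)-B(s)-X(s)v(s,t)\big)^2\big]\Gamma(\dd s).
\]

The order in Theorem~\ref{thm:finite} is optimal among all estimators when $ng\ge d\ge3$. If $Z$ jumps only at $\theta$ and $H\equiv1$, the task is to estimate a law on $d-1$ points from a binomial$(n,g)$ number of draws. The minimax $\ell^1$ risk from $m\ge d$ draws is of order $\sqrt{d/m}$, see~\cite{HJW}.

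The moment in Theorem~\ref{thm:cash} cannot be lowered. Without censoring or scaling, and with a unit payment at each jump, $\hat A(\theta)$ is the sample mean of $N(\theta)$. Asymptotic normality at rate $\sqrt n$ then forces a finite variance.

Theorem~5.4 of~\cite{BF} also covers the perturbed hazards, and that part is false for $\varepsilon=0$. Take the uncensored Markov chain $1\to2\to3$ with unit rates and $H\equiv1$. The increment of $\sqrt n(\hat\Lambda_{23}-\Lambda_{23})$ over $(u,1]$ is asymptotically normal with variance $\int_u^1s^{-1}\exp(s)\,\dd s$. This is unbounded as $u\to0$, so the process is not bounded in probability. Our theorems therefore cannot be obtained by applying the delta method to $\hat\Lambda$ in the supremum norm.

We do not treat unbounded scaling factors, scaling that varies between jumps, or the two-dimensional estimator also studied in~\cite{BF}.

\subsection{Proofs}\label{sec:proofs}

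\subsubsection*{Standard tools}
Call c\`adl\`ag processes $Y_n$ on $[0,\theta]$ \emph{tight} if $\|Y_n\|_\infty=O_\Prob(1)$ and, for every $\eta>0$, there is a deterministic finite grid $0=s_0<\dots<s_k=\theta$ with
\[
\limsup_n\Prob\big(Y_n\text{ oscillates by more than $\eta$ on some }[s_{i-1},s_i)\big)\le\eta.
\]
Together with convergence of the marginals, this gives weak convergence to a tight limit~\cite[Theorems~1.5.4 and~1.5.6]{VW}. Call $Y_n^\delta$ \emph{negligible} if, for all $\eta>0$,
\[
\lim_{\delta\to0}\limsup_n\Prob(\|Y_n^\delta\|_\infty>\eta)=0.
\]
A sequence that differs negligibly from tight sequences is tight. We use three facts.

(F1) If $Y$ is c\`adl\`ag and $\E\|Y\|_\infty<\infty$, then $\|\Pn Y-\E Y\|_\infty\to0$ almost surely~\cite{Rao}. In particular, $\|q-p\|_\infty\to0$.

(F2) If $\E[\|Y\|_\infty\|Y\|_v]\le w^2<\infty$, then $\sqrt n(\Pn Y-\E Y)$ is tight, and its expected supremum is at most a universal constant times $w$. Indeed, the squared oscillation of $Y$ on $[s,t)$ is at most $2\|Y\|_\infty$ times its variation on $(s,t)$. So $O(\eta^{-2})$ such intervals give brackets of $L^2$ size $\eta w$. The bracketing central limit theorem and maximal inequality~\cite[Theorems~2.5.6 and~2.14.2]{VW} then apply.

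(F3) Let $Y_n$ be tight with paths of finite variation. If $\sup_t\|f_n(\cdot,t)\|_v=O_\Prob(1)$ and $\|f_n\|_\infty=o_\Prob(1)$, then $\int_0^tf_n(s,t)Y_n(\dd s)$ and $\int_0^tY_n(s-)f_n(\dd s,t)$ are $o_\Prob(1)$ uniformly in $t$. If $f$ is deterministic and c\`adl\`ag in each variable, with $\sup_t\|f(\cdot,t)\|_v<\infty$, then $\int_0^tf(s,t)Y_n(\dd s)$ is tight. These claims are immediate when $Y_n$ is a step function on a fixed grid. The general case follows by approximation, using $|\int f\,\dd Y|\le2\|f\|_v\|Y\|_\infty$.

\subsubsection*{Contraction}
For measurable functions $a_j:[0,\theta]\to[0,1]$, put $\xi^a_j(\dd s)=a_j(s)\xi_j(\dd s)$ and $e^a(t)=\int_0^t\xi^a(\dd s)\hat P(s,t)$. Thus $a\equiv1$ gives $e$.

Condition on the uncensored paths $Z^1,\dots,Z^n$, and take a grid $0=t_0<\dots<t_M=\theta$ containing all their jump times in $[0,\theta]$. We split time into $2M$ steps. Step $r=2i+1$ is a \emph{censoring step}, covering $[t_i,t_{i+1})$, and has $T_r=\mathrm{Id}$. Step $r=2i+2$ is a \emph{transition step} and has $T_r=\mathrm{Id}+\Delta\hat\Lambda(t_{i+1})$. For $x$ any of $\hat p$, $q$, $e^a$, set
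\[
x_0=x(0),\qquad x_{2i+1}=x(t_{i+1}-),\qquad x_{2i+2}=x_{2i+1}T_{2i+2},
\]
and write $x_{r,j}$ for the coordinates. Let $\mathcal G_0$ be generated by the paths, and $\mathcal G_{2i+1}=\mathcal G_{2i+2}$ by the paths and the $W^\ell(s)$, $s<t_{i+1}$. These sequences are adapted, and $x_{2M}=x(\theta)$. Also $\hat p_r=\hat p_{r-1}T_r$, and $\hat p_r\ge gq_r$ by Proposition~\ref{prop:id}.

In the censoring step $r=2i+1$, the vector $e^a$ has increment $\zeta$ given by
\[
\zeta_j=-\Pn\Big[X_j(t_i)\int_{[t_i,t_{i+1})}a_j\,\dd W\Big].
\]
Given $\mathcal G_{r-1}$, the $n$ integrals are independent and centered, with variances $W^\ell(t_i-)\int_{[t_i,t_{i+1})}a_j^2\,\dd\Gamma$, where $W(0-)=1$. Since $X_j^2\le X_j$ and $q_{r-1}=\Pn[W(t_i-)X(t_i)]$, we get
\begin{equation}\label{eq:var}
\E[\zeta_j\mid\mathcal G_{r-1}]=0,\qquad
\E[\zeta_j^2\mid\mathcal G_{r-1}]\le\frac{q_{r-1,j}}{n}\int_{[t_i,t_{i+1})}a_j^2\,\dd\Gamma.
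\end{equation}

For a vector $\pi\ge0$ and a vector $x$ vanishing wherever $\pi$ does, let $\|x\|_\pi^2=\sum_jx_j^2/\pi_j$. Then $|x|^2\le|\pi|\,\|x\|_\pi^2$. If $T$ is stochastic, $y_j=x_j/\pi_j$, and $y'_k=(xT)_k/(\pi T)_k$, then expanding the square gives
\begin{equation}\label{eq:pyth}
\|x\|_\pi^2-\|xT\|_{\pi T}^2=\sum_{j,k}\pi_jT_{jk}(y_j-y_k')^2\ge0.
\end{equation}
For numbers $u,x\ge0$, we also use the triangular discrimination
\[
\Phi(u,x)=\frac{(u-x)^2}{u+x}=x-3u+\frac{4u^2}{u+x}.
\]
Its derivative $\Phi'$ in $x$ lies in $[-3,1]$. For $x+z\ge0$,
\begin{equation}\label{eq:Phi}
0\le\Phi(u,x+z)-\Phi(u,x)-z\Phi'(u,x)\le\min\{z^2/x,\,4|z|\},
\end{equation}
because the middle expression equals $4u^2z^2/\{(u+x)^2(u+x+z)\}$ and $(u+x)^2\ge4ux$.

\begin{lemma}\label{lem:energy}
Consider either of the cases
\begin{itemize}
\item[(i)] $V=\|e\|_{\hat p+q}^2$ and $\kappa=d/(ng)$;
\item[(ii)] $V=\|e^a\|_{\hat p}^2$ and $\kappa=(ng)^{-1}\sum_j\int_0^\theta a_j^2\,\dd\Gamma$.
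\end{itemize}
Let $D_r\ge0$ be the total decrease of $V$ in the transition steps up to $r$. Then $U_r=V_r+D_r$ is a submartingale with $\E U_{2M}\le\kappa$. The supremum $V^*$ of $V$ over $[0,\theta]$ and over all steps satisfies $\Prob(V^*>\eta)\le\kappa/\eta$.
\end{lemma}
\begin{proof}
In case (ii), $e^a_r$ vanishes wherever $\hat p_r$ does, by induction from \eqref{eq:var} and $\hat p_r\ge gq_r$. In both cases $D_r\ge0$ by \eqref{eq:pyth}, and $U$ changes only in censoring steps.

In case (i), $V=\sum_j\Phi(\hat p_j,q_j)$. A censoring step leaves $\hat p$ fixed and adds $-\zeta$ to $q$, with $a\equiv1$. By \eqref{eq:var} and \eqref{eq:Phi}, the conditional mean increment of $V$ lies between zero and $d\,\Gamma([t_i,t_{i+1}))/n$. Now sum, using $\Gamma([0,\theta])\le1/g$.

In case (ii), the increment is $2\langle e^a_{r-1},\zeta\rangle+\|\zeta\|^2$ in the norm given by $\hat p_{r-1}$. Apply \eqref{eq:var} and $\hat p_{r-1}\ge gq_{r-1}$.

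Doob's inequality bounds $\max_rV_r$ uniformly over grids. Refining the grid gives the last claim, since $V$ is right-continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We have $\E|\hat p(\theta)+q(\theta)|=2$. Lemma~\ref{lem:energy}(i) and the Cauchy--Schwarz inequality give $\E|e(\theta)|\le\sqrt{2d/(ng)}$. Moreover,
\[
\E|q(\theta)-p(\theta)|\le\sum_j\sqrt{p_j(\theta)/(ng)}\le\sqrt{d/(ng)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Use Lemma~\ref{lem:energy}(ii) with $a\equiv1$, and let $C$ depend only on $d$ and $g$. Consider a censoring step and write $\gamma=\Gamma([t_i,t_{i+1}))$. Increments of $W$ are bounded by $1/g$. Since $W$ takes no value in $(0,1)$, we have $\sum_\ell X_j^\ell(t_i)^4W^\ell(t_i-)\le(nq_{r-1,j})^2$. The formula for the fourth moment of an independent sum gives
\[
\E[\zeta_j^4\mid\mathcal G_{r-1}]\le(3\gamma^2+g^{-2}\gamma)\,q_{r-1,j}^2/n^2.
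\]
So $\|\zeta\|^2$ and $\|\zeta\|^4$ have conditional means at most $C\gamma/n$ and $C\gamma/n^2$. Squaring $U_r=U_{r-1}+2\langle e_{r-1},\zeta\rangle+\|\zeta\|^2$ yields
\[
\E U_r^2\le\E U_{r-1}^2+10\,\E[U_{r-1}\|\zeta\|^2]+2\,\E\|\zeta\|^4\le\E U_{r-1}^2+C\gamma/n^2.
\]
By Doob's inequality, $\Prob(V^*>\eta)\le C/(n\eta)^2$, which is summable in $n$. As $|e|^2\le V$, the first claim follows from the Borel--Cantelli lemma and (F1).

For the second claim we use the original $R$ and a reverse supermartingale, an idea from~\cite{SW}. Put $\bar N(t)=N(\omega-)-N(t)$. The paths of $X$ are constant near $\omega$, so $p(\omega-)$ exists. Fix $j$ with $p_j(\omega-)>0$. There is $c\in(0,1)$ such that $\Prob(X_j(s-)>c)\ge c$ for all $s\in(\theta,\omega)$, once $\theta$ is close enough to $\omega$.

Among the individuals with $R^\ell\ge s$, let $\alpha(s)$ count those who jump at $s$. Let $\beta(s)$ count those who jump at $s$ or have $X^\ell_j(s-)>c$. Then
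\[
|\Delta\hat\Lambda_{jj}(s)|\le\min\Big\{1,\frac{\alpha(s)}{c(\beta(s)-\alpha(s))}\Big\}\le\frac{2\alpha(s)}{c\beta(s)}.
\]
Let $S_n=\sum_{\theta<s<\omega}\alpha(s)/\beta(s)$. Deleting a uniformly chosen individual leaves $\alpha/\beta$ unchanged on average if $\beta\ge2$, and cannot increase it if $\beta\le1$. So $S_n$ is a reverse supermartingale for the symmetric $\sigma$-fields.

A binomial$(n-1,u)$ variable $Y$ has $\E[1/(1+Y)]\le1/(nu)$. Apply this with $u=cG(s-)$ to the other individuals at each jump time of a given one. It follows that $\E S_n\le\E\bar N(\theta)/c$. Hence $S_n$ converges almost surely. By the Hewitt--Savage law and Fatou's lemma, the limit is a constant obeying the same bound. Therefore, almost surely,
\[
\liminf_n\inf_{\theta<t<\omega}\hat p_j(t)\ge p_j(\theta)-2\,\E\bar N(\theta)/c^2.
\]
The right side tends to $p_j(\omega-)$ as $\theta\uparrow\omega$. The claim follows, because $|\hat p(t)-p(\omega-)|=2\sum_j(p_j(\omega-)-\hat p_j(t))_+$.
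\end{proof}

\subsubsection*{Rarely occupied states}

\begin{lemma}\label{lem:ratio}
The variable $L_n=\max_j\sup_{t\le\theta}\hat p_j(t)/I_j(t)\in[0,\infty]$ satisfies $\lim_{x\to\infty}\limsup_n\Prob(L_n>x)=0$.
\end{lemma}
\begin{proof}
Both $I$ and $\hat p$ are step functions. At an event time $s$, they are first multiplied by the same stochastic matrix, which preserves any inequality $I\ge z\hat p$. Then $I_j$ is multiplied by $1-c_j(s)$, where
\[
c_j(s)=\Pn[X_j(s)\ind{R=s}]\big/\Pn[X_j(s)\ind{R\ge s}].
\]
Let $\Sigma=\sum_j\sum_{s\le\theta}c_j(s)\ind{p_j(s)<\delta}$. The share of individual $\ell$ in the denominator has the same law given $R^\ell=s$ as given $R^\ell\ge s$. The shares sum to at most one, and vanish almost surely if $p_j(s)=0$. Hence, for all $n$,
\[
\E\Sigma\le g^{-1}\sum_j\Prob\big(R\le\theta,\ 0<p_j(R)<\delta\big),
\]
which tends to zero with $\delta$. Suppose that $\|q-p\|_\infty\le\delta/2$, an event of probability tending to one. Then $p_j(s)\ge\delta$ implies $I_j(s)\ge g\delta/2\ge(g\delta/2)\hat p_j(s)$. Induction over the event times gives $I\ge(g\delta/2)(1-\Sigma)\hat p$ on $[0,\theta]$. Thus $\limsup_n\Prob(L_n>4/(g\delta))\le2\sup_n\E\Sigma$.
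\end{proof}

Let $N^\delta$ be the number of jump times $s\le\theta$ at which $j=Z_{s-}$ satisfies $X_j(s-)>0$ and $p_j(s-)<2\delta$. We claim that
\begin{equation}\label{eq:null}
N(\theta)\ge N^\delta\downarrow0\quad\text{almost surely as }\delta\downarrow0.
\end{equation}
For rational $u$, let $\sigma$ be the first jump time after $u$, and let $\nu=\E[X_j(u)\ind{\sigma\in\cdot}]$. For $t>u$ we have $p_j(t-)\ge\nu([t,\infty])$, which is positive for $\nu$-almost every $t$. Every jump time is such a $\sigma$. So almost surely $p_j(s-)>0$ at all jump times with $X_j(s-)>0$, proving \eqref{eq:null}.

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Let
\[
\hat\Lambda^\delta_{jk}(\dd t)=\chi_j(t-)\hat\Lambda_{jk}(\dd t)=\frac{\chi_j(t-)}{q_j(t-)}\Pn[W(t-)K_{jk}(\dd t)],
\]
with product integral $\hat P^\delta$. For fixed $\delta$, the function $\chi_j/q_j$ converges uniformly to $\chi_j/p_j\le1/\delta$. By (F1), for every bounded measurable $b$,
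\begin{equation}\label{eq:haz}
\|\hat\Lambda^\delta_{jk}\|_v=O_\Prob(1),\qquad
\sup_{t\le\theta}\Big|\int_0^tb\,\dd(\hat\Lambda^\delta_{jk}-\Lambda^\delta_{jk})\Big|=o_\Prob(1).
\end{equation}
Product integration is continuous in the supremum norm on sets of bounded variation~\cite[Theorem~7]{GJ}. So $\hat P^\delta\to P^\delta$ in probability, uniformly in $s\le t$. Next, Duhamel's equation reads
\[
\hat P(s,t)-\hat P^\delta(s,t)=\int_s^t\hat P(s,u-)(\hat\Lambda-\hat\Lambda^\delta)(\dd u)\hat P^\delta(u,t).
\]
On $\{L_n<\infty\}$ we have $\hat p_j(s)\hat P_{jk}(s,u-)\le\hat p_k(u-)\le L_nI_k(u-)$, and hence
\[
\hat p_j(s)\,|\hat P_j(s,t)-\hat P_j^\delta(s,t)|\le2L_n\Pn N^\delta.
\]
By Theorem~\ref{thm:cons}, Lemma~\ref{lem:ratio}, and \eqref{eq:null}, the process $p_j(s)(\hat P_j-P_j^\delta)(s,t)$ is negligible. The deterministic functions $p_j(s)P_j^\delta(s,t)$ are therefore uniformly Cauchy as $\delta\to0$, and $p_j(s)\hat P_j(s,t)$ converges to their limit. The two identities are inherited from $\hat p$ and $\hat P$. For the second, note that the first forces $P_{jk}(s,u)=0$ when $p_k(u)=0$.
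\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We have $\Pn\varphi^p(t)=q(t)-p(t)+\int_0^t\xi(\dd s)P(s,t)$. The processes $WX$ and $\int X\,\dd W$ are bounded and have integrable variation. So $\sqrt n(q-p)$ and $\sqrt n\xi$ are tight by (F2). By independence, $\xi_j$ almost surely does not charge $\{p_j=0\}$. Hence $\xi=\xi^a+\xi^\chi$ with $a_j=(1-\chi_j)\ind{p_j>0}$.

\emph{The part $\xi^a$.} As $\delta\to0$,
\[
\sum_j\int_0^\theta a_j^2\,\dd\Gamma\le\sum_j\Gamma\{s\le\theta:0<p_j(s)<2\delta\}\to0.
\]
So $\sqrt ne^a$ is negligible by Lemma~\ref{lem:energy}(ii). Now let $Y(t)=\int_0^t\xi^a(\dd s)P(s,t)$. For $t<t'$,
\[
Y(t')=Y(t)P(t,t')+\int_t^{t'}\xi^a(\dd s)P(s,t').
\]
The last term is centered given the paths and the censoring up to $t$. By \eqref{eq:pyth}, $P(s,t')$ is a contraction from $\|\cdot\|_{p(s)}$ to $\|\cdot\|_{p(t')}$. The isometry for $W$ thus bounds the expected squared norm of the last term by $n^{-1}\sum_j\int_t^{t'}a_j^2\,\dd\Gamma$. On any finite grid, add to $\|Y\|_p^2$ the accumulated decreases caused by the matrices $P(t,t')$. This gives a submartingale, exactly as in Lemma~\ref{lem:energy}(ii). By Doob's inequality and right-continuity, $\sqrt nY$ is negligible.

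\emph{The part $\xi^\chi$.} Fix $\delta$. The jump of $s\mapsto\hat P_{jk}(s,t)$ at $s$ has size at most $|\Delta\hat\Lambda_{jj}(s)|$. So $s\mapsto I_j(s)\hat P_{jk}(s,t)$ has variation at most $1+2\Pn N(\theta)$ on $[0,t]$. When $\|q-p\|_\infty\le\delta/2$,
\[
\chi_j\hat P_{jk}(\cdot,t)=\frac{\chi_j}{\max\{I_j,g\delta/2\}}\;I_j\hat P_{jk}(\cdot,t).
\]
Thus $\sup_t\|\chi_j\hat P_{jk}(\cdot,t)\|_v$ is below a constant with probability tending to one. By Proposition~\ref{prop:P}, $\chi_j\hat P_{jk}$ converges uniformly to $\chi_jP_{jk}$, which inherits this bound and the c\`adl\`ag property. By (F3),
\[
\sqrt n\int_0^t\xi^\chi(\dd s)\hat P(s,t)=\sqrt n\int_0^t\xi^\chi(\dd s)P(s,t)+o_\Prob(1)
\]
uniformly in $t$, and the right side is tight.

Letting $\delta\to0$ gives the expansion and the tightness of $\sqrt ne$. The marginals converge because $\varphi^p$ is bounded and centered.
\end{proof}

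\subsubsection*{A maximal inequality}
Lemma~\ref{lem:energy} controls the relative error $y_j=e_j/\hat p_j$ on average over the states at each time. Transition payments call for more, because each individual might jump just when the error in its state is large.

\begin{lemma}\label{lem:max}
Let $\Xi^\ell$ be the largest value of $H^\ell(s-)y_j(s-)^2$, with $j=Z^\ell_{s-}$, over the jump times $s\le\theta\wedge R^\ell$ of $Z^\ell$, and zero if there are none. Then $\E\Pn\Xi\le C/(ng^2)$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
We work conditionally on the paths. Constants $C$ depend only on $d$. Note that $|y_{r,j}|\le1/g$.

\emph{Step 1: particles.} Put $f_r(j,k)=\hat p_{r-1,j}T_{r,jk}$ and
\[
\mathcal E=\sum_r\sum_{j,k}f_r(j,k)(y_{r,k}-y_{r-1,j})^2.
\]
In the notation of Lemma~\ref{lem:energy}(ii) with $a\equiv1$, the transition steps contribute $D_{2M}$. The censoring steps contribute $\sum\|\zeta\|^2$, which has mean $\E U_{2M}$. Hence $\E\mathcal E\le2d/(ng^2)$.

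Let $\nu$ be the uniform law on the \emph{particles} $(\ell,u)\in\{1,\dots,n\}\times(0,1)$. At time $t$, a particle is in state $Z^\ell_t$ if $u<H^\ell(t)$, and in $\nabla$ otherwise. It is \emph{present} at step $0$, and at steps $2i+1$ and $2i+2$ if $R^\ell\ge t_{i+1}$. Its states at these two steps are those at $t_{i+1}-$ and $t_{i+1}$. While it is present and in state $j$, its \emph{position} is $Y_r=y_{r,j}$. Since $I\le\hat p$,
\begin{equation}\label{eq:dom}
\nu(\text{present at $r$, in $j$ at $r-1$, in $k$ at $r$})\le f_r(j,k).
\end{equation}
Also $Y_0=0$ and $\Pn\Xi\le\int\max_rY_r^2\,\dd\nu$. It suffices to bound the mean of this integral by $C\,\E\mathcal E$.

\emph{Step 2: sites.} Fix $\lambda>0$. Let $k_\lambda(x,x')$ equal $(x-x')^2/\lambda^2$ if $x$ or $x'$ lies in $(\lambda,2\lambda)$, one if they lie on opposite sides of this interval, and zero otherwise. Put
\[
\epsilon_r=\sum_{j,k}f_r(j,k)\,k_\lambda(y_{r-1,j},y_{r,k}).
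\]
Let $L=2^{2d+1}-1$ and $h=\lambda/(L+1)$. For each \emph{site} $i=1,\dots,L$, define
\[
x_i=\lambda+ih,\qquad \psi_i(x)=\big(1-(x-x_i)^2/h^2\big)_+^2,\qquad m_i(r)=\sum_j\hat p_{r,j}\psi_i(y_{r,j}).
\]
The function $\psi_i$ and its derivative vanish outside $(\lambda,2\lambda)$. The derivative is $8h^{-2}$-Lipschitz, and $(\psi_i')^2\le16h^{-2}\psi_i$. On the \emph{cell} $[x_i-h/2,x_i+h/2)$ we have $\psi_i\ge1/2$. So by \eqref{eq:dom}, the particles in this cell at step $r$ have measure at most $2m_i(r)$. Call site $i$ \emph{occupied} if $m_i(r)>0$. There are only $d$ positions, so at most $2d$ sites are occupied at any step.

We claim that for stopping times $\alpha\le\beta\le2M$,
\begin{equation}\label{eq:site}
\E\,\Phi\big(m_i(\alpha),m_i(\beta)\big)\le C\,\E\sum_{\alpha<r\le\beta}\epsilon_r.
\end{equation}
Write
\[
m_i(r)-m_i(r-1)=\sum_{j,k}f_r(j,k)\big(\psi_i(y_{r,k})-\psi_i(y_{r-1,j})\big)=z+z',
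\]
where $z$ is the first-order Taylor term and $|z'|\le C\epsilon_r$. In a transition step we expand around $y_{r,k}$. Then $z=0$, because $y_{r,k}$ is the $f_r(\cdot,k)$-weighted mean of the $y_{r-1,j}$. In a censoring step we expand around $y_{r-1,j}$. Then $z=\sum_j\psi_i'(y_{r-1,j})\zeta_j$ is conditionally centered, and $z^2\le Cm_i(r-1)\epsilon_r$ by the Cauchy--Schwarz inequality.

Apply \eqref{eq:Phi} to the increment $z+z'$, using its first bound if $|z|>|z'|$ and its second otherwise. For all $u\ge0$, this gives
\[
\Phi(u,m_i(r))-\Phi(u,m_i(r-1))\le z\,\Phi'(u,m_i(r-1))+C\epsilon_r.
\]
Take $u=m_i(\alpha)$, sum over $\alpha<r\le\beta$, and take expectations to get \eqref{eq:site}.

\emph{Step 3: crossings.} Call a particle \emph{fast} if it makes a move of length greater than $h$ with $k_\lambda(Y_{r-1},Y_r)>0$, and \emph{slow} otherwise. By \eqref{eq:dom}, the fast particles have measure at most $C\sum_r\epsilon_r$.

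For a block $\mathcal B$ of consecutive sites, let $\mathcal C(\mathcal B,\alpha,\beta)$ be the set of slow particles that, within steps $\alpha,\dots,\beta$, are first below and later above all cells of $\mathcal B$. Such a particle visits every cell of $\mathcal B$ strictly in between. We prove the following by induction on $k$. Suppose that $\mathcal B$ is $\mathcal G_\alpha$-measurable and has $2^{k+1}-1$ sites, at most $k$ of which are occupied at each step $r\in[\alpha,\beta)$. Then
\begin{equation}\label{eq:cross}
\E\,\nu(\mathcal C(\mathcal B,\alpha,\beta))\le Ck\,\E\sum_{\alpha<r\le\beta}\epsilon_r.
\end{equation}

For $k=0$, only a null set of particles visits the single cell. Let $k\ge1$, and put $\alpha_0=\alpha$. Given $\alpha_l$, let $i_l$ be the first site maximizing $m_i(\alpha_l)$ over $\mathcal B$. Let $\alpha_{l+1}$ be the first step after $\alpha_l$ at which $i_l$ is unoccupied, or $\beta$ if that comes first. Let $\mathcal B_l$ consist of the lowest $2^k-1$ sites of $\mathcal B$ if these exclude $i_l$, and of the highest $2^k-1$ otherwise.

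At most $k-1$ sites of $\mathcal B_l$ are occupied at each step in $[\alpha_l,\alpha_{l+1})$. Indeed, either $i_l$ is occupied, or the step is $\alpha_l$ and all of $\mathcal B$ is unoccupied. So the induction hypothesis applies to $\mathcal C(\mathcal B_l,\alpha_l,\alpha_{l+1})$.

A particle in $\mathcal C(\mathcal B,\alpha,\beta)$ has a passage from below to above during which it stays in the cells of $\mathcal B$. If no $\alpha_{l+1}$ falls strictly inside this passage, the particle belongs to some $\mathcal C(\mathcal B_l,\alpha_l,\alpha_{l+1})$. Otherwise, it lies in a cell of $\mathcal B$ at some step $\alpha_{l+1}<\beta$.

For such $l$, put $\Phi_i=\Phi(m_i(\alpha_l),m_i(\alpha_{l+1}))$. Since $m_{i_l}(\alpha_{l+1})=0$, we have $m_i(\alpha_l)\le m_{i_l}(\alpha_l)=\Phi_{i_l}$ for $i\in\mathcal B$. Using $x\le3u+\Phi(u,x)$, the particles in question have measure at most
\[
2\sum_{i\in\mathcal B}m_i(\alpha_{l+1})\le2(3L+1)\sum_{i=1}^L\Phi_i.
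\]
Summing over $l$, \eqref{eq:site} and the induction hypothesis give \eqref{eq:cross}.

\emph{Step 4: summation.} Take $k=2d$, all $L$ sites, $\alpha=0$, and $\beta=2M$. Including the fast particles, we obtain
\[
\E\,\nu(\max_rY_r\ge2\lambda)\le C\,\E\sum_r\epsilon_r.
\]
As $\lambda$ runs over the integer powers of two, $x_+^2\le16\sum_\lambda\lambda^2\ind{x\ge2\lambda}$ and $\sum_\lambda\lambda^2k_\lambda(x,x')\le4(x-x')^2$. Hence $\E\int(\max_rY_r)^2\,\dd\nu\le C\,\E\mathcal E$. The same argument applies to $-Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cash}]
Let $\tilde A(t)=\Pn\int_0^tW(s-)B(\dd s)=\int_0^tq(s-)\hat\mu(\dd s)$. Then $\sqrt n(\tilde A-A)$ is tight by (F2), and
\[
\hat A(t)-\tilde A(t)=\int_0^te(s-)\hat\mu(\dd s).
\]
Define $\hat\mu^\delta$ and $\mu^\delta$ from $\hat\Lambda^\delta$ and $\Lambda^\delta$. On $\{L_n<\infty\}$ we have $|e_j|\le L_n|y_j|I_j$. Replacing $\hat\mu$ by $\hat\mu^\delta$ thus changes the integral by at most a constant times
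\[
L_n\Pn[N^\delta\sqrt\Xi]\le L_n\big(\Pn(N^\delta)^2\big)^{1/2}(\Pn\Xi)^{1/2}.
\]
After multiplication by $\sqrt n$, this is negligible by Lemmas~\ref{lem:ratio} and~\ref{lem:max} and \eqref{eq:null}. By \eqref{eq:haz} and (F3), we may next replace $\hat\mu^\delta$ by $\mu^\delta$. The process $\sqrt n\int_0^te(s-)\mu^\delta(\dd s)$ is tight, since $\sqrt n\|e\|_\infty=O_\Prob(1)$ and $\mu^\delta$ is deterministic and finite. So $\sqrt n(\hat A-A)$ is tight.

Fix $t$. Let $\varphi^\delta$ be $\varphi^A(t)$ with $v$ replaced by $v^\delta(s,t)=\int_s^tP(s,u-)\mu^\delta(\dd u)$. It is centered and square integrable. Note that $\int_0^tW(s-)B(\dd s)=B(t)+\int_0^t(B(t)-B(s))W(\dd s)$. Inserting the expansion of $e$ from Theorem~\ref{thm:clt} and using Fubini's theorem, we find that $\sqrt n(\hat A(t)-A(t)-\Pn\varphi^\delta)$ is negligible.

Now $\sqrt n\Pn(\varphi^\delta-\varphi^{\delta'})$ is asymptotically normal with variance
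\[
\E(\varphi^\delta-\varphi^{\delta'})^2=\int_0^t\E\big[\big(X(s)(v^\delta-v^{\delta'})(s,t)\big)^2\big]\Gamma(\dd s).
\]
It is also a difference of two negligible terms, so this variance tends to zero as $\delta,\delta'\to0$. By dominated convergence, $v^\delta\to v$ pointwise. Fatou's lemma then gives $\varphi^\delta\to\varphi^A(t)$ in $L^2$. This proves the expansion, and with it the joint convergence of the marginals.
\end{proof}

\section{Extension}\label{sec:ext}

If $\Prob(R=\omega)>0$, the results above apply with $\theta=\omega$. We now consider weak convergence of $\hat p$ in the remaining case.

\begin{theorem}\label{thm:whole}
Suppose that $G(\omega-)=0$ and that, for some $\sigma>1$,
\[
\int_{(0,\omega)}\frac{\log^\sigma(2/G(s-))}{G(s-)}\,\E N(\dd s)<\infty.
\]
Then $\sqrt n(\hat p-p)$ converges weakly on $[0,\omega)$ to a tight centered Gaussian process with the covariance function of $\varphi^p$.
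\end{theorem}

In the survival model, the condition with $\sigma=0$ is the classic one of~\cite{Gill,Ying}. We do not know whether the logarithm can be dropped in general.

\begin{proof}
Let $s_i=\inf\{t:G(t)\le2^{-i}\}$, so that $s_i\uparrow\omega$ and $G(s_i)\le2^{-i}\le G(s_i-)$. By Theorem~\ref{thm:clt}, it suffices to show that the oscillation of $\sqrt n(\hat p-p)$ on $(s_{i_0},\omega)$ tends to zero in probability as first $n\to\infty$ and then $i_0\to\infty$. We call such quantities \emph{small}.

Recall that $\bar N(t)=N(\omega-)-N(t)$, and put $w_i=(2^i\E\bar N(s_i))^{1/2}+2^{-i}$. The assumption gives $\sum_ii^\sigma2^i\E\bar N(s_i)<\infty$. Hence $\sum_iw_i<\infty$ by the Cauchy--Schwarz inequality.

\emph{The far tail.} Let $i_n$ be the first $i$ with $4^i\ge n\sup_{k\ge i}w_k$. Then $i_n\to\infty$ and $2^{i_n}=o(\sqrt n)$. The expected number of observed jumps after $s_{i_n}$ is at most $n2^{-i_n}\E\bar N(s_{i_n})\le w_{i_n}\to0$. Also $\sqrt n\,\E\bar N(s_{i_n})\le w_{i_n}^{3/2}\to0$. So from $s_{i_n}$ on, $\hat p$ is constant with probability tending to one, and $p$ varies by $o(n^{-1/2})$.

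\emph{Blocks.} It remains to treat the blocks $(s_i,s_{i+1}]$ with $i_0\le i<i_n$. On block $i$ we use the conventions for $\theta=s_{i+1}$, so that $W\le2^{i+1}\ind{R>s_i}$ there. Let $V_i^*$ and $D_i^*$ be the supremum and the total decrease in Lemma~\ref{lem:energy}(i) for this horizon. Put
\[
Q_i=2^{i+1}\Pn[\ind{R>s_i}\bar N(s_i)].
\]
Then $\E Q_i\le2^{1-i}w_i^2$, $\E D_i^*\le C2^i/n$, and $V_{i_n}^*+D_{i_n}^*=o_\Prob(n^{-1/2})$. Outside an event of probability at most $C\sum_{i\ge i_0}w_i$, we have $V_i^*\le2^i/(nw_i)$ for all $i\ge i_0$. Taking expectations off that event shows that
\begin{equation}\label{eq:small}
\sum_{i\ge i_0}nV_i^*Q_i,\qquad\sum_{i\ge i_0}\sqrt{nD_i^*Q_i},\qquad\sum_{i\ge i_0}Q_i\sqrt{nV_i^*}
\end{equation}
are small, since every summand has mean at most $Cw_i$ there.

\emph{States $j$ with $p_j(\omega-)=0$.} Here $X_j(t)\le\bar N(t)$ almost surely. On block $i$, the process $Y=WX_j$ therefore satisfies
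\begin{equation}\label{eq:block}
\|Y\|_\infty\le C2^i,\qquad\|Y\|_v\le C2^i\ind{R>s_i}\bar N(s_i).
\end{equation}
By (F2), the supremum of $\sqrt n|q_j-p_j|$ over the block has mean at most $Cw_i$. Moreover, $q_j\le Q_i$ and $e_j^2\le V_i^*(2q_j+|e_j|)$, so that $|e_j|\le V_i^*+\sqrt{2V_i^*Q_i}$. By \eqref{eq:small}, the supremum of $\sqrt n|\hat p_j-p_j|$ over all blocks is small.

\emph{States $k$ with $p_k(\omega-)>0$.} Let $\tilde p_k(t)=p_k(0)+\Pn\int_0^tW(s-)X_k(\dd s)$. The process $Y(t)=\int_{s_i}^tW(s-)X_k(\dd s)$ satisfies \eqref{eq:block} on block $i$, the first bound by integration by parts. By (F2) and summation over $i$, the oscillation of $\sqrt n(\tilde p_k-p_k)$ is small.

The difference $\hat p_k-\tilde p_k$ changes only in transition steps. For such a step with matrix $T$, let $\pi=\hat p+q$ and $y_j=e_j/\pi_j\in[-1,1]$ be the values before it, and $y_j'$ the ratios after it. With $f_{jl}=\pi_jT_{jl}$, the change is
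\[
\sum_{j\ne k}f_{jk}y_j-\sum_{l\ne k}f_{kl}y_k.
\]
For large $i_0$, Theorem~\ref{thm:cons} gives $\hat p_k\ge p_k(\omega-)/2$ on $[s_{i_0},\omega)$ with probability tending to one. We may thus assume that $|y_k|$ and $|y_k'|$ are at most $C\sqrt{V_i^*}\le1/4$ on block $i$.

Since $q_j=\pi_j(1-y_j)/2$, we have $f_{jl}\le4q_jT_{jl}$ whenever $y_j\le1/2$, in particular for $j=k$. If instead $y_j>1/2$, then $y_j-y_k'\ge1/4$. In either case,
\[
f_{jk}|y_j|\le16f_{jk}(y_j-y_k')^2+2\big(q_jT_{jk}\,f_{jk}(y_j-y_k')^2\big)^{1/2}+4q_jT_{jk}|y_k'|.
\]
Over block $i$, the terms $q_jT_{jl}$ with $j\ne l$ sum to at most $Q_i$. By \eqref{eq:pyth} and the Cauchy--Schwarz inequality, the variation of $\hat p_k-\tilde p_k$ over all blocks is at most
\[
16D_{i_n}^*+C\sum_{i\ge i_0}\big(\sqrt{D_i^*Q_i}+Q_i\sqrt{V_i^*}\big).
\]
After multiplication by $\sqrt n$, this is small by \eqref{eq:small}.
\end{proof}

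\end{document}
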